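\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Signed Distance is Half a Difference of Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irmer proved that the signed stable length of an element of the Torelli group, acting on a graph of homologous curves, is half its Chillingworth class. A short proof is given here, both for closed surfaces and for surfaces with one boundary component. By the Poincar\'e--Hopf theorem, the winding number increases by two along every positively directed edge of the graph. The result follows by summing along a path.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\geq 3$, and let $S$ be either the closed oriented surface $S_g$ of genus $g$, or the oriented surface $S_{g,1}$ of genus $g$ with one boundary component. The \textit{Torelli group} $\mathcal{T}$ consists of the mapping classes of $S$ that act trivially on $H_1(S;\Z)$; mapping classes preserve orientation and fix the boundary pointwise. To handle both surfaces at once, put
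\[
m=0 \text{ if } S=S_{g,1},\qquad m=g-1 \text{ if } S=S_g .
\]
Thus, on $S_{g,1}$, the group $\Z/m$ is $\Z$ and congruences mod $m$ are equalities.

\heading{The Chillingworth Class.} By measuring how $\tau\in\mathcal{T}$ changes the winding numbers of curves, Chillingworth \cite{Chill,Chill2} obtained a class $e(\tau)\in H^1(S;\Z/2m)$. Its definition is recalled in Section \ref{background}. Johnson \cite{Johnson} identified it with the dual of a contraction of the Johnson homomorphism, and Irmer \cite{Irmer} showed that it can be read off from an action on a graph.

\heading{Curve Graphs.} A \textit{curve} is a smooth, oriented, simple closed curve in the interior of $S$. For a primitive class $h\in H_1(S;\Z)$, the vertices of the graph $C(S;h)$ are the isotopy classes of curves representing $h$. Two vertices span an edge if they have disjoint representatives that together form the boundary of a subsurface $F$ of genus one. The group $\mathcal{T}$ acts on $C(S;h)$. This graph is known to be connected; see Subsection \ref{connectivity}.

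\heading{Signed Distance.} Give $F$ the orientation of $S$, and orient $\partial F$ so that $F$ is on its left. The edge is \textit{positively directed} from $c$ to $c'$ if $\partial F=c'-c$. (On $S_3$ there are two candidates for $F$. Either may be chosen, since $1\equiv-1$ mod $2$.) The \textit{signed length} $l_s(\gamma)$ of an edge path $\gamma$ counts $+1$ for each step in the positive direction and $-1$ for each step against it. The \textit{signed distance} $d_s(v,w)\in\Z/m$ is the signed length of any path from $v$ to $w$.

\heading{Signed Stable Length.} For $\tau\in\mathcal{T}$ and a vertex $v$ of $C(S;h)$, Irmer defines
\[
\phi(\tau,h)=\lim_{n\to\infty}\frac{d_s(v,\tau^n v)}{n}\ \text{ on } S_{g,1},
\qquad
\phi(\tau,h)=d_s(v,\tau v)\ \text{ on } S_g ,
\]
and extends $\phi$ to all homology classes by $\phi(\tau,\lambda h)=\lambda\phi(\tau,h)$ for $\lambda\in\Z$. That $d_s$ and $\phi$ are well defined is part of what has to be proved.

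\heading{Earlier Proofs.} In \cite{Irmer}, signed length is expressed as an Euler integral associated with a surface in $S\times I$. The map $\phi$ is then shown to be additive in each variable, evaluated on the bounding pair maps that generate $\mathcal{T}$, and compared with Johnson's calculations. Gaster, Greene and Vlamis \cite{GGV} interpret signed distance on $S_g$ as a colouring of the graph, and prove the theorem by the same comparison on generators. On $S_{g,1}$, Chen and Chen \cite[Section 2.1]{CC} define a ``homological genus'' of two homologous curves $a,b$ from the value of $e$ on the product of Dehn twists $T_aT_b^{-1}$. It agrees with $d_s(a,b)$ up to sign, and so offers another route to the theorem. That route rests on the Johnson homomorphism, its values on bounding pair maps, and Johnson's theorem relating it to winding numbers.

The proof below uses no Euler integrals, no generators of $\mathcal{T}$ and no Johnson homomorphism. It comes down to the formula
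\[
2d_s(v,w)=\omega_X(w)-\omega_X(v),
\]
where $\omega_X$ is the winding number. For $w=\tau v$, the right hand side is the Chillingworth class by definition.

Doubling is an injective homomorphism $\Z/m\to\Z/2m$, and this gives the meaning of ``half'' in the following statement.

\begin{thm}[Irmer]
\label{main}
Signed distance and signed stable length are well defined, and $\phi$ is half the Chillingworth class:
\[
2\phi(\tau,h)=\langle e(\tau),h\rangle\quad\text{in }\Z/2m
\]
for all $\tau\in\mathcal{T}$ and $h\in H_1(S;\Z)$. Moreover, $\tau\mapsto\phi(\tau,\cdot)$ is a homomorphism from $\mathcal{T}$ to $H^1(S;\Z/m)$.
\end{thm}

\section{Acknowledgements}

The theorem and the definitions of $d_s$ and $\phi$ are due to Irmer. The material in Section \ref{background} is classical, and is proved only for completeness. Winding numbers on surfaces go back to Reinhart \cite{Reinhart} and Chillingworth \cite{Chill}. Lemma \ref{PH} is a case of the relation between winding numbers and Euler characteristic now called \textit{homological coherence}; see Humphries and Johnson \cite{HJ}, and Calderon and Salter \cite[Lemma 2.4]{CS}, who use it extensively. The proof by capping off appears in \cite[Theorem A.2]{Abouzaid}. The contribution of this note is to apply that relation to the edges of $C(S;h)$, and to observe that it replaces every step of the earlier proofs.

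\section{Some Background on the Chillingworth Class}
\label{background}

\noindent\textbf{Winding Numbers.} On $S_{g,1}$, fix a vector field $X$ without zeros. On $S_g$, fix a vector field $X$ with a single zero $p$, which necessarily has index $2-2g$. Conditions involving $p$ are to be ignored on $S_{g,1}$.

For a curve $c$ missing $p$, the \textit{winding number} $\omega_X(c)$ is the degree of the map $c\to S^1$ given by the anticlockwise angle from the tangent vector of $c$ to $X$. In other words, it counts clockwise turns of the tangent vector relative to $X$. It does not depend on the metric used to measure angles, and it changes sign when $c$ is reversed. (The sense of rotation is a convention, left implicit in \cite{Irmer}. The opposite choice replaces $e$ by $-e$, just as reversing all edges replaces $\phi$ by $-\phi$.)

\begin{lem}
\label{PH}
Let $c$ and $c'$ be disjoint curves missing $p$, and let $F$ be a connected subsurface of genus $k$ with $\partial F=c'-c$. Then
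\[
\omega_X(c')-\omega_X(c)\equiv 2k \pmod{2m}.
\]
\end{lem}

\begin{proof}
Close up $F$ with two discs, whose oriented boundaries are $c$ and $-c'$, and extend $X|_F$ over each disc with a single zero. The tangent to the boundary of a disc makes one anticlockwise turn, so the new zeros have indices $1+\omega_X(c)$ and $1-\omega_X(c')$. The only other possible zero is $p$, whose index is $-2m$. By the Poincar\'e--Hopf theorem, the indices add up to the Euler characteristic of the closed-up surface:
\[
\bigl(1+\omega_X(c)\bigr)+\bigl(1-\omega_X(c')\bigr)\equiv 2-2k \pmod{2m}.\qedhere
\]
\end{proof}

\noindent\textbf{Isotopy.} Two isotopic curves missing $p$ are joined by a \textit{chain of annuli}: a finite sequence of curves missing $p$, in which the difference of any two consecutive terms bounds an annulus. Indeed, during a smooth isotopy $c_t$, all the curves $c_t$ with $t$ close to $t_0$ are disjoint from, and parallel to, one fixed push-off of $c_{t_0}$. Compactness gives the sequence, and a small perturbation moves its intermediate terms off $p$. By Lemma \ref{PH} with $k=0$, the residue of $\omega_X(c)$ mod $2m$ therefore depends only on the isotopy class of $c$. In particular, $\omega_X$ is a function from the vertices of $C(S;h)$ to $\Z/2m$.

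\heading{The Class.} Represent $\tau\in\mathcal{T}$ by a diffeomorphism fixing $p$, also denoted by $\tau$. The pull-back $\tau^*X$ satisfies $\omega_{\tau^*X}(c)=\omega_X(\tau c)$. The difference $\omega_{\tau^*X}(c)-\omega_X(c)$ is the degree along $c$ of the map $S\smallsetminus\{p\}\to S^1$ given by the angle from $X$ to $\tau^*X$. It is therefore a linear function of $[c]\in H_1(S\smallsetminus\{p\};\Z)=H_1(S;\Z)$. The reduction of this function mod $2m$ is the \textit{Chillingworth class} $e(\tau)$. Thus
\begin{equation}
\label{chill}
\langle e(\tau),[c]\rangle=\omega_X(\tau c)-\omega_X(c)\quad\text{in }\Z/2m .
\end{equation}

\section{Proof of Theorem}

\subsection{Signed Distance}

\begin{lem}
\label{height}
Every path $\gamma$ from $v$ to $w$ in $C(S;h)$ satisfies
\[
2\,l_s(\gamma)\equiv\omega_X(w)-\omega_X(v)\pmod{2m}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{PH} with $k=1$, a step in the positive direction changes $\omega_X$ by $2$, and a step in the negative direction changes it by $-2$. Sum over the steps of $\gamma$.
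\end{proof}

So $l_s(\gamma)$ mod $m$ depends only on the endpoints of $\gamma$. Hence $d_s$ is well defined, and $2d_s(v,w)=\omega_X(w)-\omega_X(v)$ in $\Z/2m$.

\subsection{Signed Stable Length and Cohomology}

Let $h$ be primitive and $\tau\in\mathcal{T}$. Taking $w=\tau v$ and comparing with \eqref{chill} gives
\begin{equation}
\label{onestep}
2d_s(v,\tau v)=\langle e(\tau),h\rangle\quad\text{for every vertex $v$ of } C(S;h).
\end{equation}
In particular, $d_s(v,\tau v)$ is the same for all $v$. Concatenating paths, we obtain
\[
d_s(v,\sigma\tau v)=d_s(v,\tau v)+d_s(\tau v,\sigma\tau v)=d_s(v,\tau v)+d_s(v,\sigma v)
\]
for all $\sigma\in\mathcal{T}$. So $\tau\mapsto d_s(v,\tau v)$ is a homomorphism, and $d_s(v,\tau^nv)=n\,d_s(v,\tau v)$. The sequence defining $\phi$ on $S_{g,1}$ is therefore constant, and $\phi(\tau,h)=d_s(v,\tau v)$ on both surfaces.

Now \eqref{onestep} says that $2\phi(\tau,h)=\langle e(\tau),h\rangle$ for primitive $h$. This extends to all classes, because both sides are multiplied by $\lambda$ when $h$ is. Finally, $\phi(\tau,\cdot)$ is linear because $e(\tau)$ is linear and doubling is injective. Theorem \ref{main} follows. \qed

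\subsection{A Note on Connectivity}
\label{connectivity}

As in \cite{Irmer}, the connectivity of $C(S;h)$ is needed only so that there are paths with which to define $d_s$. The published statement concerns closed surfaces, and puts no condition on the genus of an edge.

\begin{thm*}[{Putman \cite[Theorem 1.9]{Putman}; Hatcher and Margalit \cite[Theorem 2]{HM}}]
Let $g\geq3$ and let $h\in H_1(S_g;\Z)$ be primitive. Any two isotopy classes of curves representing $h$ are joined by a finite sequence of such classes, in which consecutive terms have disjoint representatives.
\end{thm*}

The proof in \cite{HM} uses no generating set for the Torelli group. For completeness, here is how the statement implies that both versions of $C(S;h)$ are connected.

Identify the interior of $S_{g,1}$ with $S_g\smallsetminus\{p\}$, and let $c,c'$ be curves in the class $h$ that miss $p$. Apply the quoted theorem, inserting chains of annuli to pass between isotopic representatives. The result is a sequence of curves from $c$ to $c'$, all in the class $h$ and missing $p$, in which consecutive terms are disjoint. Two consecutive terms cut $S_g$ into two pieces, each bounded by both curves, and one piece avoids $p$. If this piece is an annulus, the two curves represent the same vertex. If it has genus $k\geq1$, it is a union of $k$ two-holed tori glued end to end along curves in the class $h$, and so gives a path of length $k$. Since these pieces lie in $S_g\smallsetminus\{p\}$, we obtain a path from $c$ to $c'$ in $C(S_{g,1};h)$ as well as in $C(S_g;h)$.

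\end{document}
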